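\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Dl}{\underline{D}}
\newcommand{\Du}{\overline{D}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bxi}{\boldsymbol{\xi}}\newcommand{\bphi}{\boldsymbol{\phi}}

\begin{document}
\title{Rate Distortion for In-network Computation with Data-Free Relays: Lattice Optimality and the Return of Distortion Accumulation}
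\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sink wants a weighted sum of independent sources that are scattered over a tree of rate-limited links. When every node holds a Gaussian source, each link is known to add its own quantization error at high resolution. We study trees in which any of the inner nodes may be relays without data. Such a relay can behave in two opposite ways. If its outgoing link is fine enough, it adds lattice points and contributes no distortion. If its outgoing link is a bottleneck, we prove that it contributes the full error of a fresh quantizer, whatever codes are used upstream. The reason is that a sum of independent descriptions, unlike a single description, cannot be successively refined. These two results give the exact high-resolution distortion-rate function of every tree whose relays are of these two kinds, for Gaussian sources and for a class of non-Gaussian ones. For all remaining rate vectors we determine the high-resolution tradeoff to within half a bit per link. For complete trees with Gaussian data at the leaves we also find the minimum sum rate exactly, on an explicit interval of distortions and with no asymptotic error term. Lattice codes attain it, and it lies strictly between the cut-set bound and the rate of hop-by-hop recompression.
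\end{abstract}

\section{Introduction}\label{sec:intro}
Distortion accumulation is the loss of accuracy that a partial sum suffers each time it is re-encoded on its way through a network. Yang, Grover and Kar~\cite{YGK} established it for weighted sums of independent Gaussian sources on a tree. In their model each node adds a source of its own to what it receives, and so has to quantize again. At high resolution the errors of all links then add up, even at infinite blocklength, and Gaussian random codebooks are asymptotically optimal. Among the questions they left open are networks in which some nodes store no data, non-Gaussian sources, and the role of lattice codes.

Must distortion accumulate at a node that has no data? This is the usual situation in an aggregation network, where sensors or workers sit at the leaves and the inner nodes are switches. Two observations suggest that it need not. A relay with several inputs can add them without error if they are points of one lattice. A relay with one input can meet a tighter rate constraint by discarding the last layer of a successive refinement code~\cite{EC}, and then the end-to-end distortion is the larger of the two link distortions rather than their sum. If a relay could do both, adding its inputs and then discarding fine bits, the error made on one of its incoming links would be hidden inside the error of its outgoing link.

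We show that the two effects cannot be combined at a bottleneck. Call the \emph{resolution} of a link the distortion at which its rate could describe the partial sum below it. A relay whose outgoing resolution is at least as fine as its finest input adds no distortion. A relay with many inputs that are much finer than its output adds the whole outgoing resolution, as if the sum of the incoming codewords were a memoryless source with no structure to exploit. For example, let $K$ unit Gaussian sources sit at the leaves of a complete tree with $H$ levels of relays and fan-in at least $17$. If every link has the same large rate $R$, the optimal distortion is asymptotic to $(H+1)Ke^{-2R}$, whereas the cut-set bound gives $Ke^{-2R}$. If the total rate can instead be allocated freely on the same tree, an optimal code has no accumulation at all.

The main step is a test variable that interpolates between one incoming codeword and the relay's estimate of it. The resulting bound for one child has an error term, which measures how far the relay's quantization error is from Gaussian noise independent of that child. The bound for any \emph{other} child has a surplus at least as large. Averaging over the children removes the error. With a single child there is nothing to average, which agrees with successive refinement.

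The contributions of this paper are the following.
\begin{itemize}
\item We prove that distortion accumulates in full at bottleneck relays (Theorem~\ref{thm:full}). With a nested lattice scheme (Theorem~\ref{thm:inner}), this gives the exact high-resolution distortion whenever each relay is either transparent or a bottleneck.
\item For every tree, placement of data and rate vector, we give bounds that differ at high resolution by at most half a bit per link (Theorems~\ref{thm:path} and~\ref{thm:inner}). These results and the previous one allow non-Gaussian sources.
\item We prove that lattice codes attain the minimum sum rate of complete trees exactly, at fixed positive distortion (Theorem~\ref{thm:sum}).
\end{itemize}
All schemes considered here send messages towards the sink only. We do not find the exact constant for relays that are neither transparent nor bottlenecks.

\subsection{Related Works}
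Cuff, Su and El Gamal~\cite{CSE} studied the Gaussian sum over a cascade and compared forwarding with recompression. Su and El Gamal~\cite{SE} formulated distributed lossy averaging. Both papers evaluate cut-set bounds. Misra and Viswanathan~\cite{MV} found the distortion exponent for computation on a line. The closest work is~\cite{YGK}, from which we take the decomposition into incremental distortions. Its outer bound contains a term inversely proportional to the squared weight of each node, so it says nothing about a link that leaves a data-free node.

The use of linear codes for adding descriptions goes back to K\"orner and Marton~\cite{KM}. Lattice versions were developed by Krithivasan and Pradhan~\cite{KP} for correlated Gaussian sources, and by Nazer and Gastpar~\cite{NG} and Wilson et al.~\cite{WNPS} for multiple-access channels. Wagner~\cite{Wag} showed that the scheme of~\cite{KP} is within a constant gap of optimal. Our inner bound uses these ideas together with entropy-coded dithered quantization~\cite{ZF} and the lattice chains of~\cite{NCL}. The new part of the paper is the converse.

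Three of its tools are borrowed. Adding an artificial Gaussian variable to obtain a converse is due to Ozarow~\cite{Oz}. Comparing entropies through mean-square distances follows~\cite{YGK} and Polyanskiy and Wu~\cite{PW}. Turning a nearly maximal entropy into a coupling with Gaussian noise uses Talagrand's inequality~\cite{Tal}, as in~\cite{PW}.

Section~\ref{sec:model} describes the model. Section~\ref{sec:outer} states the outer bounds, and Section~\ref{sec:inner} gives the lattice scheme. Section~\ref{sec:sum} treats the sum rate at fixed distortion, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\subsection{Notation and Preliminary Results}
Logarithms are natural. Bold letters denote random vectors in $\mathbb{R}^N$ with finite second moments, and $\|\ba\|^2=\frac1N\E|\ba|^2$, where $|\cdot|$ is the Euclidean norm. We write $\gamma_s$ for $\mathcal{N}(\mathbf{0},s\mathbf{I}_N)$ and $\KL(\ba\|\bb)$ for the relative entropy between two laws. For a discrete variable $M$, $\KL(\ba|M\,\|\,\gamma_s)$ is the average over $M$ of the relative entropy of the conditional law of $\ba$ with respect to $\gamma_s$. It does not decrease when $M$ is refined, and
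\begin{equation}\label{eq:id}
h(\ba|M)=\frac N2\Big(\log 2\pi s+\frac{\|\ba\|^2}{s}\Big)-\KL(\ba|M\,\|\,\gamma_s).
\end{equation}

We use three known facts. Part (a) below is Talagrand's inequality~\cite{Tal}, applied for each value of $M$. Part (b) follows from~\eqref{eq:id} and the concave form of the entropy power inequality~\cite{DCT}. Part (c) is~\cite[Lemma 2]{YGK}; see also~\cite[Lemma 3.4.2]{RS}.

\begin{lemma}\label{lem:known}
Let $s>0$ and $r\ge0$.
\begin{enumerate}
\item[(a)] Jointly with $(M,\ba)$ one can construct $\bz\sim\gamma_1$, independent of $M$, such that $\|\ba-\sqrt s\,\bz\|^2\le\frac{2s}{N}\KL(\ba|M\,\|\,\gamma_s)$.
\item[(b)] If $\bz\sim\gamma_1$ is independent of $(M,\ba)$, then $\KL(\ba+\sqrt r\,\bz|M\,\|\,\gamma_{s+r})\le\frac{s}{s+r}\KL(\ba|M\,\|\,\gamma_s)$.
\item[(c)] If $\bz\sim\gamma_1$ is independent of $(\ba,\bb)$, then $\KL(\ba+\sqrt s\,\bz\,\|\,\bb+\sqrt s\,\bz)\le\frac{N}{2s}\|\ba-\bb\|^2$.
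\end{enumerate}
\end{lemma}

A random vector is \emph{$t$-smooth} if it has a positive density $p$ for which $\log p(x)+|x|^2/(2t)$ is convex. The law $\gamma_t$ is $t$-smooth. Adding an independent vector preserves $t$-smoothness, because mixtures of log-convex functions are log-convex.

\begin{lemma}\label{lem:cont}
Let $\by$ and $\bg$ be $t$-smooth, and let $\|\ba-\by\|\le\varepsilon$, where $0<\varepsilon\le1$. Put $\eta=\varepsilon^{2/3}$, and let $\bz\sim\gamma_1$ be independent of the other vectors. Then
\begin{enumerate}
\item[(a)] $h(\ba)\le h(\by)+N\big(\varepsilon/\sqrt t+\varepsilon^2/(2t)\big)$;
\item[(b)] $h(\ba+\sqrt\eta\,\bz)\ge h(\by)-2N\eta$;
\item[(c)] $h(\ba+\sqrt\eta\,\bz)\le h(\ba)+\KL(\ba\|\bg)+N\eta/(2t)$, if $h(\ba)$ is finite.
\end{enumerate}
In particular, if $h(\ba)$ is finite,
\begin{equation}\label{eq:cont}
h(\ba)\ge h(\by)-\KL(\ba\|\bg)-N\eta\Big(2+\frac1{2t}\Big).
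\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cont}.
\end{IEEEproof}

\section{System Model and Problem Formulation}\label{sec:model}
The network is a tree with sink $v_0$ and other nodes $v_1,\dots,v_n$. Let $\mathcal{S}_i$ consist of $i$ and its descendants, and let $\mathcal{C}_i$ be the set of children of $i$. A \emph{data node} has a weight $w_i\ne0$ and observes $\bx_i$. A \emph{relay} has $w_i=0$ and observes nothing. The sources are independent. Each has i.i.d.\ coordinates with mean zero and finite variance, and for some fixed $t>0$ every $w_i\bx_i$ with $w_i\neq0$ is $t$-smooth. This includes Gaussian sources, finite Gaussian mixtures, and the logistic law. Put
\[
\by_i=\sum_{j\in\mathcal{S}_i}w_j\bx_j,\qquad \sigma_i^2=\frac1{2\pi e}\exp\Big(\frac2Nh(\by_i)\Big).
\]
Thus $\sigma_i^2$ is the entropy power of the partial sum. For Gaussian sources it is the variance.

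Node $i$ sends its parent a discrete message $M_i$, which is a function of its own observation and of $(M_c)_{c\in\mathcal{C}_i}$. The code has rates $\mathbf{R}=(R_1,\dots,R_n)$ if $H(M_i)\le NR_i$ for all $i$. This is equivalent to bounding the expected length of a prefix code used over many blocks, and the outer bounds apply in particular to fixed-length codes. From its incoming messages the sink forms an estimate $\widehat\by$ of $\by=\sum_iw_i\bx_i$, with distortion $D=\|\by-\widehat\by\|^2$. Let $D^*(\mathbf{R})$ be the infimum of $D$ over all $N$ and all codes of rates $\mathbf{R}$.

A relay with no children can be deleted. A relay with one child can be removed by merging its two links into one link with the smaller rate. So we assume that every relay has at least $\kappa\ge2$ children.

The \emph{resolution} of the link leaving node $i$ is
\begin{equation}\label{eq:res}
\ell_i=\sigma_i^2e^{-2R_i}.
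\end{equation}
Working from the leaves upwards, define the \emph{effective resolution}
\begin{equation}\label{eq:p}
p_i=\begin{cases}\ell_i,& i\text{ is a data node},\\ \max\{\ell_i,\min_{c\in\mathcal{C}_i}p_c\},& i\text{ is a relay}.\end{cases}
\end{equation}

\begin{definition}
A relay $i$ is \emph{transparent} if $\ell_i\le\min_{c\in\mathcal{C}_i}p_c$. It is a \emph{bottleneck} if at least $17$ of its children $c$ satisfy $p_c\le\ell_i/17$.
\end{definition}

Our high-resolution results are stated in terms of
\begin{align}
\Dl&=\sum_{i\text{ data node}}\ell_i+\sum_{i\text{ relay}}\big(\ell_i-\min_{c\in\mathcal{C}_i}p_c\big)^+,\label{eq:Dl}\\
\Du&=\sum_{i\text{ data node}}\ell_i+\sum_{i\text{ relay, not transparent}}\ell_i.\label{eq:Du}
\end{align}
The first is the distortion one would get if addition and successive refinement could be combined. The second charges a full quantization to every relay that is not transparent. Note that $\ell_i\le p_i\le\Dl\le\Du$ for all $i$. High resolution means $\Du\to0$ with the tree and the source laws fixed. The constants in $\mathcal{O}(\cdot)$ depend on these only, and not on $N$, the rates, or the code.

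For a given code, define
\begin{equation}
\bu_i=\E[\by_i|M_i],\qquad \bs_i=w_i\bx_i+\sum_{c\in\mathcal{C}_i}\bu_c,\qquad \be_i=\bs_i-\bu_i,\qquad d_i=\|\be_i\|^2 .
\end{equation}
The $d_i$ are the incremental distortions of~\cite{YGK}. The next lemma is the accumulation identity of that paper, in the form we need.

\begin{lemma}\label{lem:orth}
The vector $\be_i$ has conditional mean zero given $M_i$ and the sources outside $\mathcal{S}_i$. The $\be_i$ are mutually orthogonal, $\by_i-\bu_i=\sum_{j\in\mathcal{S}_i}\be_j$, and $D\ge\sum_id_i$.
\end{lemma}
\begin{IEEEproof}
By independence, $\bs_i$ is the conditional mean of $\by_i$ given everything that node $i$ knows. Hence $\bu_i=\E[\bs_i|M_i]$. Since $(\be_i,M_i)$ depends only on the sources in $\mathcal{S}_i$, the first claim follows. The estimate $\widehat\by$, the vectors $\bu_j$ and $\be_j$ for $j\notin\mathcal{S}_i$, and $\bu_i$ are all functions of $M_i$ and the sources outside $\mathcal{S}_i$. So they are orthogonal to $\be_i$. The formula for $\by_i-\bu_i$ is a telescoping sum, and the bound on $D$ follows from Pythagoras' theorem.
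\end{IEEEproof}

\section{Main Results: Outer Bounds for Networks with Data-Free Relays}\label{sec:outer}
\subsection{Distortion Accumulation along Paths}
At a data node, the argument of~\cite{YGK} shows that $d_i$ is essentially at least $\ell_i$. At a relay this is false, and the correct statement concerns the sum of the $d_j$ along a path that leads up to the relay from a data node.

\begin{theorem}[Path Outer Bound]\label{thm:path}
For every tree and every rate vector,
\begin{equation}
D^*(\mathbf{R})\ge\Dl\,\big(1-\mathcal{O}(\Dl^{1/3})\big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:path}.
\end{IEEEproof}

If all relays are transparent, then $\Dl=\Du$ and this bound is tight. Otherwise it allows the error of one input to hide inside the error of the relay.

\subsection{Full Accumulation at Bottlenecks}
Our main result shows that no code can hide an error in this way at a bottleneck.

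\begin{theorem}[Full Accumulation]\label{thm:full}
If every relay is transparent or a bottleneck, then
\begin{equation}\label{eq:full}
D^*(\mathbf{R})\ge\Du\,\big(1-\mathcal{O}(\Du^{1/3})\big).
\end{equation}
For a network made of $K$ leaves and one relay, of resolution $\ell$, the bound~\eqref{eq:full} holds under weaker conditions. It suffices that $K\ge3$ and every leaf has resolution at most $\ell/10$, or that $K\ge6$ and every leaf has resolution at most $\ell/6$.
\end{theorem}
\textit{Proof Sketch:} The details are in Appendix~\ref{app:full}. Fix a bottleneck $i$ and a child $k$, and let $M_{-k}$ collect the messages of the other children. Given $M_{-k}$, the relay's message locates $\bu_k$ up to the error $\be_i$. We test it against
\[
\bt=\bu_k-\lambda\be_i+\bn,\qquad \bn\sim\gamma_{\lambda(1-\lambda)\ell_i},
\]
which is a point on a Brownian bridge from $\bu_k$ to $\bu_k-\be_i$. If $\be_i$ were Gaussian and independent of $M_k$, then $\bt$ would be a codeword plus enough noise to erase the codebook. Its entropy would be that of $\by_k$, and $d_i\gtrsim\ell_i$ would follow. In general we lose a term that measures how far the law of $\be_i$ given $M_k$ is from Gaussian. We also gain a term that measures the same thing given $(M_i,M_{-k})$. Since $M_k$ is part of $M_{-j}$ for $j\ne k$, the gain for child $j$ pays for the loss for child $k$. What is left of the gain shows that the relay's own codebook is erased by noise of variance close to $\ell_i$, so the argument can be repeated at the next node.\hfill$\square$

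\begin{remark}\label{rem:one}
The statement is false for a relay with one child. There, forwarding the coarser of two descriptions gives distortion equal to the larger of the two resolutions. Theorem~\ref{thm:full} is therefore a property of sums of independent codewords. It assumes nothing about their algebraic structure.
\end{remark}

\subsection{Comparison With Earlier Bounds}\label{sec:compare}
Consider a complete $b$-ary tree of height $H$ whose root is the only child of the sink. It has $K=b^H$ leaves, each with a unit Gaussian source and weight one, and all its other nodes are relays. Give every link the same rate $R$. A link at height $j$ has resolution $b^je^{-2R}$, and there are $b^{H-j}$ such links. The cut-set bound gives $D\ge Ke^{-2R}$, and the bound of~\cite{YGK} applies only to the leaf links. Here
\[
\Dl=\Big(H+1-\frac Hb\Big)Ke^{-2R},\qquad \Du=(H+1)Ke^{-2R}.
\]
By Theorems~\ref{thm:full} and~\ref{thm:inner}, $D^*/\Du\to1$ as $R\to\infty$ if $b\ge17$, or if $H=1$ and $b\ge6$. So every level of the tree dissipates as much as the first, although only the leaves have data.

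\section{Achievable Rates with Nested Lattice Codebooks}\label{sec:inner}
\begin{theorem}[Inner Bound]\label{thm:inner}
For every tree and every rate vector,
\begin{equation}
D^*(\mathbf{R})\le\Du\,\big(1+\mathcal{O}(\Du^{1/2})\big),\qquad\text{and}\qquad \Du\le\frac{\kappa}{\kappa-1}\,\Dl\le2\Dl .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:exact}
If every relay is transparent or a bottleneck, then $D^*(\mathbf{R})=\Du\,(1+\mathcal{O}(\Du^{1/3}))$. For an arbitrary rate vector, the distortion $\Dl$ is asymptotically achievable after adding $\frac12\log\frac{\kappa}{\kappa-1}$ nats, at most half a bit, to each link.
\end{corollary}

The second statement holds because adding the same amount to all rates multiplies all the $\ell_i$ and $p_i$ by one constant.

\subsection{Facts on Dithered Lattice Quantization}\label{sec:lattice}
Let $\Lambda\subset\mathbb{R}^N$ be a lattice with nearest-point quantizer $Q$. Let $\sigma^2(\Lambda)$ be the second moment per dimension of its Voronoi cell, $V(\Lambda)$ the volume of that cell, and $G(\Lambda)=\sigma^2(\Lambda)/V(\Lambda)^{2/N}$. We use two published facts.
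\begin{itemize}
\item If the dither $\bz$ is uniform on the Voronoi cell and independent of $\bs$, then $Q(\bs+\bz)-\bz=\bs+\bn$. The error $\bn$ is uniform on the cell and independent of all variables that are jointly independent of $\bz$, including $\bs$~\cite{ZF}.
\item Given finitely many positive numbers, there are chains of nested lattices whose second moments converge to these numbers as $N\to\infty$, and for which $G(\Lambda)\to1/(2\pi e)$ for every member~\cite{NCL}.
\end{itemize}
Suppose that $\br$ has a density, and that $\br\bmod\Lambda$ is a function of the dithers and is uniformly distributed. Since $h(\br)=h(\br\bmod\Lambda)+H(\br\,|\,\br\bmod\Lambda)$,
\begin{equation}\label{eq:ecdq}
H(\br\,|\,\text{dithers})\le h(\br)-\log V(\Lambda)=h(\br)-\frac N2\log\frac{\sigma^2(\Lambda)}{G(\Lambda)} .
\end{equation}
Shared dithers are not a real resource. The average of the vector of entropies and distortion over the dithers is a finite convex combination of its values at fixed dithers. Concatenating these deterministic codes approaches it.

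\subsection{The Proof of Theorem~\ref{thm:inner}}
Let $\alpha=1+C\,\Du^{1/2}$ for a constant $C$ chosen below. Take a nested chain that contains, for each node $i$ that is not a transparent relay, a lattice $\Lambda_i$ with second moment tending to $\alpha\ell_i$. Such a node adds $w_i\bx_i$ to the vectors $\br_c$ received from its children, and applies the quantizer of $\Lambda_i$ with an independent dither to get $\br_i$. A transparent relay sets $\br_i=\sum_c\br_c$. The sink adds what it receives.

Each $\br_i-\by_i$ is a sum of independent quantization errors with mean zero, one for each quantizing node in $\mathcal{S}_i$. So the distortion tends to $\alpha\Du$. By induction on the tree, $\br_i$ plus a sum of dithers lies in the lattice of second moment about $\alpha p_i$, and one of these dithers is uniform on the cell of that lattice. The message $M_i$ is this lattice point. By~\eqref{eq:ecdq} and Lemma~\ref{lem:cont}(a),
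\[
\frac1NH(M_i\,|\,\text{dithers})\le\frac12\log\frac{\sigma_i^2}{\alpha p_i}+\mathcal{O}(\Du^{1/2})+o(1)\qquad(N\to\infty).
\]
Since $p_i\ge\ell_i$, this is smaller than $R_i$ for a suitable $C$, small $\Du$ and large $N$.

For the second inequality, $\Du-\Dl$ is the sum of $\min_cp_c$ over the relays that are not transparent. At each relay, $\min_cp_c\le(\sum_cp_c-\min_cp_c)/(\kappa-1)$. The sum of the terms in parentheses over all relays is at most $\Dl$, by the identity~\eqref{eq:mono} in Appendix~\ref{app:path}.\hfill$\square$

\section{Extension to Fixed Distortion: The Exact Sum Rate}\label{sec:sum}
When the total rate can be allocated freely, the error terms can be removed altogether. Consider again the complete $b$-ary tree of Section~\ref{sec:compare}, now for any $b\ge2$ and $H\ge1$. Let $R^*(D)$ be the infimum of $\sum_iR_i$ over codes of distortion at most $D$, and let $m_i$ be the number of leaves in $\mathcal{S}_i$.

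\begin{theorem}[Exact Sum Rate]\label{thm:sum}
For $0<D\le1/(5H)$,
\begin{equation}\label{eq:sum}
R^*(D)=\frac12\sum_{i=1}^n\log\frac{m_i}{D/K}.
\end{equation}
It is attained by quantizing all leaves with one lattice and adding without further quantization.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sum}.
\end{IEEEproof}

\begin{remark}
Recompression at every hop with Gaussian codebooks~\cite{YGK} gives, at high resolution, the same expression with $D/n$ in place of $D/K$. It loses $\frac12\log(n/K)$ per link, which is close to half a bit on a large binary tree. In the other direction, the cut-set bound for link $i$ at the optimal operating point is $\frac12\log(K/D)$. The additional $\frac12\log m_i$ in~\eqref{eq:sum} is the rate that a lattice code spends on the growing range of the partial sum. Theorem~\ref{thm:sum} shows that no other code can save any part of this total.
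\end{remark}

\section{Conclusions}\label{sec:concl}
Whether distortion accumulates at a relay without data depends on its rate. With enough rate, lattice codes remove the accumulation and are optimal. At a bottleneck, accumulation returns in full, because a sum of independent descriptions cannot be successively refined.

Several questions remain. For a relay that is neither transparent nor a bottleneck we know the high-resolution distortion only within the factor $\kappa/(\kappa-1)$. The constant $17$ comes from the proof, but some condition on the ratio of resolutions is needed. When the output is only slightly coarser than the inputs, making the inputs coarser costs less than quantizing again. We expect time sharing between these two options to be optimal for a single relay, but have not proved it. Full accumulation at a relay with exactly two children is also open, as are networks with cycles and schemes that send messages away from the sink.

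\appendices
\section{Proof of Lemma~\ref{lem:cont}}\label{app:cont}
Let $\varphi=-\log p$ for a $t$-smooth density $p$. For almost every $x$ and every $x'$,
\begin{equation}\label{eq:semi}
\varphi(x')\le\varphi(x)+\langle\nabla\varphi(x),x'-x\rangle+\frac{|x'-x|^2}{2t}.
\end{equation}
The Fisher information of $p$ is at most $N/t$. For $p*\gamma_s$, which is also $t$-smooth, this follows by integration by parts, since the Fisher information is the mean Laplacian of the negative log-density. It passes to $p$ by lower semicontinuity as $s\to0$.

For (a), let $p$ be the density of $\by$. Combine $h(\ba)\le\E\varphi(\ba)$ with~\eqref{eq:semi} and the Cauchy--Schwarz inequality.

For (b), the vector $\ba+\sqrt\eta\,\bz$ is $\eta$-smooth and lies within distance $\varepsilon$ of $\by+\sqrt\eta\,\bz$. So (a) gives
\[
h(\by)\le h(\by+\sqrt\eta\,\bz)\le h(\ba+\sqrt\eta\,\bz)+N(\eta+\eta^2/2).
\]

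For (c), let $p$ be the density of $\bg$. By~\eqref{eq:semi},
\[
h(\ba+\sqrt\eta\,\bz)\le\E\varphi(\ba+\sqrt\eta\,\bz)\le\E\varphi(\ba)+\frac{N\eta}{2t},
\]
and $\E\varphi(\ba)=h(\ba)+\KL(\ba\|\bg)$.\hfill$\square$

\section{Proofs for Section~\ref{sec:outer}}
Throughout, ``smooth'' means $t$-smooth.

\subsection{Proof of Theorem~\ref{thm:path}}\label{app:path}
We may assume that $D\le\Dl$ and that $\Dl$ is small. Let $\pi$ be a path that starts at a data node $k$ and goes up through relays only, ending at $i$. The case $\pi=\{k\}$ is allowed. Put $\ba=\bu_i+\sum_{j\in\pi}\be_j$. Then $\ba$ equals $\bs_k$ plus the vectors $\bu_c$ that enter the relays of $\pi$ from the side. It is the sum of $w_k\bx_k$ and an independent vector, so it is smooth. Also $\|\ba-\by_i\|^2\le D$ by Lemma~\ref{lem:orth}. Applying~\eqref{eq:cont} with $\bg=\ba$,
\[
R_i\ge\frac1NI(\ba;M_i)\ge\frac1N\big[h(\ba)-h(\ba-\bu_i)\big]\ge\frac12\log\frac{\sigma_i^2}{\sum_{j\in\pi}d_j}-\mathcal{O}(\Dl^{1/3}).
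\]
Let $q_i$ be the least value of $\sum_{j\in\pi}d_j$ over such paths ending at $i$. We have shown that $q_i\ge(1-\mathcal{O}(\Dl^{1/3}))\ell_i$. At a relay, $q_i=d_i+\min_cq_c\ge\min_cq_c$. By induction on~\eqref{eq:p}, $q_i\ge(1-\mathcal{O}(\Dl^{1/3}))p_i$ for all $i$.

Let $\mathcal{P}$ be the set of nodes whose parent is not a relay. Regrouping terms,
\begin{equation}\label{eq:mono}
\sum_id_i=F(q),\qquad \Dl=F(p),\qquad\text{where}\quad F(q)=\sum_{i\in\mathcal{P}}q_i+\sum_{i\text{ relay}}\Big(\sum_{c\in\mathcal{C}_i}q_c-\min_{c\in\mathcal{C}_i}q_c\Big).
\end{equation}
The function $F$ is homogeneous of degree one and nondecreasing in each argument. The theorem follows from $D\ge\sum_id_i$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:full}}\label{app:full}
We may assume that $D\le\Du\le1/9$. For a large constant $C$, fixed once for the whole tree, define the \emph{excess} of node $i$ by
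\begin{equation}
X_i=\begin{cases}d_i/2,& i\text{ is a transparent relay},\\ (d_i-\ell_i)/2+C\,\Du^{4/3},&\text{otherwise}.\end{cases}
\end{equation}
By Lemma~\ref{lem:orth} it suffices to prove $\sum_iX_i\ge0$. We do so by induction on the tree. Along with the excess, the induction carries a measure of how much noise is needed to erase the codebook of a node.

\begin{definition}
An \emph{$(L,\rho)$-completion} of $M_i$ is a conditional law, given $M_i$, of a pair $(\bz_i,\bD_i)$ such that
\begin{enumerate}
\item $\bz_i\sim\gamma_1$ is independent of $M_i$;
\item $\E[\bD_i|M_i]=\mathbf{0}$ and $\|\bD_i\|^2\le2\rho$;
\item $\bg_i=\bu_i+\sqrt L\,\bz_i-\bD_i$ is smooth.
\end{enumerate}
\end{definition}

Whenever we use a completion, we draw $(\bz_i,\bD_i)$ from $M_i$, conditionally independently of all other variables. Then $\bz_i$ is independent of those variables, and $\bD_i$ has conditional mean zero given them.

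\begin{lemma}\label{lem:data}
If $i$ is a data node, then $M_i$ has an $(\ell_i,\rho)$-completion with $\rho\le X_i$.
\end{lemma}
\begin{IEEEproof}
Put $\delta=\frac1N\KL(\be_i|M_i\,\|\,\gamma_{\ell_i})$. The vector $\bs_i$ is smooth and $\|\bs_i-\by_i\|^2\le\Du$. By~\eqref{eq:cont} and~\eqref{eq:id},
\[
R_i\ge\frac1N\big[h(\bs_i)-h(\be_i|M_i)\big]\ge\frac12\log\frac{\sigma_i^2}{\ell_i}-\frac12\Big(\frac{d_i}{\ell_i}-1\Big)+\delta-\mathcal{O}(\Du^{1/3}).
\]
The first term on the right equals $R_i$, so $\ell_i\delta\le X_i$. Couple $\be_i$ with $\sqrt{\ell_i}\,\bz_i$ by Lemma~\ref{lem:known}(a), and put $\bD_i=\sqrt{\ell_i}\,\bz_i-\be_i$. Then $\bg_i=\bs_i$ and $\|\bD_i\|^2\le2\ell_i\delta$.
\end{IEEEproof}

\begin{lemma}\label{lem:transp}
Let $i$ be a relay with a child $k$ for which $M_k$ has an $(L,\rho)$-completion. Then $M_i$ has an $(L,\rho+d_i/2)$-completion.
\end{lemma}
\begin{IEEEproof}
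Take $\bz_i=\bz_k$ and $\bD_i=\bD_k-\be_i$. The two terms of $\bD_i$ are orthogonal, and both have mean zero given $M_i$. Moreover $\bg_i=\bg_k+(\bs_i-\bu_k)$, where the second term depends only on the other children. So $\bg_i$ is smooth.
\end{IEEEproof}

The next lemma is the main step.

\begin{lemma}\label{lem:main}
Let $i$ be a relay that is not transparent, and write $\ell=\ell_i$. Let $\mathcal{A}$ be a set of at least two of its children. Suppose that each $M_k$, $k\in\mathcal{A}$, has an $(L_k,\rho_k)$-completion with $L_k\le L$, and let $\bar\rho$ be the average of the $\rho_k$. Let $0<\lambda<1$ satisfy
\[
r:=\lambda\ell-L>0,\qquad c:=\frac{\lambda^2\ell}{(1-\lambda)r}\le1 .
\]
Then there is $\psi\ge0$ such that
\begin{equation}\label{eq:mainX}
X_i\ge(1-c)\ell\psi-\frac\ell r\,\bar\rho,
\end{equation}
and $M_i$ has an $(L',\rho')$-completion with
\begin{equation}\label{eq:mainrho}
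L'\le\frac{\ell}{1-\lambda}+L,\qquad \rho'\le\frac{\ell\psi}{1-\lambda}+\bar\rho .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $\be=\be_i$ and $d=d_i$. Since $i$ has no data, $\be$ and $M_i$ are functions of the children's messages. Let $\bn\sim\gamma_{\lambda(1-\lambda)\ell}$ be independent of the sources. For $k\in\mathcal{A}$, let $M_{-k}$ collect the messages of all children other than $k$, and put
\[
\bphi=\be+\frac{\bn}{1-\lambda},\qquad \psi_k=\frac1N\KL\big(\bphi\,|\,M_i,M_{-k}\,\big\|\,\gamma_{\ell/(1-\lambda)}\big).
\]
Let $\psi$ be the average of the $\psi_k$ over $\mathcal{A}$. In Steps 1--3 we fix $k\in\mathcal{A}$, put $\bv=\bs_i-\bu_k$, and bound the two terms of
\begin{equation}\label{eq:split}
NR_i\ge H(M_i)=I(M_{-k};M_i)+H(M_i|M_{-k}).
\end{equation}

\emph{Step 1: the other children.}
Let $\by'=\by_i-\by_k$. Then $\by'-M_{-k}-M_i$ is a Markov chain. With $\eta=\Du^{1/3}$ and an independent $\bz\sim\gamma_1$,
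\[
I(M_{-k};M_i)\ge I(\by';\bu_i+\sqrt\eta\,\bz)\ge h(\bu_i+\sqrt\eta\,\bz)-h(\bu_i-\by'+\sqrt\eta\,\bz).
\]
The first entropy is at least $h(\by_i)-2N\eta$, by Lemma~\ref{lem:cont}(b). The vector in the second entropy is within distance $\Du^{1/2}$ of the smooth vector $\by_k+\sqrt\eta\,\bz$. By Lemma~\ref{lem:cont}(a), and by (c) with $\ba=\bg=\by_k$, that entropy is at most $h(\by_k)+N\mathcal{O}(\eta)$. Hence
\begin{equation}\label{eq:step1}
\frac1NI(M_{-k};M_i)\ge\frac12\log\frac{\sigma_i^2}{\sigma_k^2}-\mathcal{O}(\Du^{1/3}).
\end{equation}

\emph{Step 2: the test variable.}
Let $\bt=\bu_k-\lambda\be+\bn$. Since $M_i$ is a function of $(M_k,M_{-k})$, and $M_k$ is independent of $M_{-k}$,
\begin{align}
H(M_i|M_{-k})&\ge I(M_i;\bt|M_{-k})=I(M_k;\bt|M_{-k})-I(M_k;\bt|M_i,M_{-k})\nonumber\\
&\ge h(\bt)-h(\bt|M_k)-h(\bt|M_i,M_{-k})+h(\bn).\label{eq:four}
\end{align}
We have $\|{-\lambda\be}+\bn\|^2=\lambda^2d+\lambda(1-\lambda)\ell$. So~\eqref{eq:id} with $s=\lambda\ell$ gives
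\[
\frac1Nh(\bt|M_k)\le\frac12\log(2\pi e\lambda\ell)+\frac\lambda2\Big(\frac d\ell-1\Big).
\]
Since $\bu_k=\bu_i+\be-\bv$, we can also write $\bt=(\bu_i-\bv)+(1-\lambda)\bphi$. The first term is a function of $(M_i,M_{-k})$. By~\eqref{eq:id} again,
\[
\frac1Nh(\bt|M_i,M_{-k})=\frac12\log\big(2\pi e(1-\lambda)\ell\big)+\frac{1-\lambda}2\Big(\frac d\ell-1\Big)-\psi_k .
\]
Finally $\frac1Nh(\bn)=\frac12\log(2\pi e\lambda(1-\lambda)\ell)$. Substituting in~\eqref{eq:four},
\begin{equation}\label{eq:step2}
\frac1NH(M_i|M_{-k})\ge\frac1Nh(\bt)-\frac12\log(2\pi e\ell)-\frac12\Big(\frac d\ell-1\Big)+\psi_k .
\end{equation}

\emph{Step 3: the entropy of the test variable.}
Put $r_k=\lambda\ell-L_k\ge r$. The condition $c\le1$ gives $r_k\ge\lambda^2\ell/(1-\lambda)>\lambda^2\ell$. So we may realize $\bn$ as $\sqrt{L_k}\,\bz_k+\bn'$, where $\bz_k$ comes from the completion of $M_k$ and $\bn'\sim\gamma_{r_k-\lambda^2\ell}$ is independent of everything else. Then
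\[
\bt=\bg_k+\bD_k+\bxi,\qquad \bxi=-\lambda\be+\bn'.
\]
Let $\bg'$ be the sum of $\bg_k$ and independent noise of law $\gamma_{r_k}$. It is smooth. Condition on $(M_k,\bz_k,\bD_k)$. This determines $\bg_k$, and the conditional law of $\bxi$ depends on $M_k$ only. By convexity of relative entropy and~\eqref{eq:id},
\begin{equation}\label{eq:klt}
\KL(\bt\|\bg')\le\KL(\bxi|M_k\,\|\,\gamma_{r_k})+\frac{\E|\bD_k|^2+2\E\langle\bD_k,\bxi\rangle}{2r_k}\le\KL(\bxi|M_k\,\|\,\gamma_{r_k})+\frac{N\rho_k}{r}.
\end{equation}
The cross term vanishes because $\bD_k$ has conditional mean zero given the messages and $\bn'$.

The vector $-\bxi/\lambda$ is $\be$ plus independent Gaussian noise of variance $r_k/\lambda^2-\ell$. The vector $\bphi$ is $\be$ plus such noise of variance $\ell/(1-\lambda)-\ell$, which is no larger. By Lemma~\ref{lem:known}(b), for every $j\in\mathcal{A}\setminus\{k\}$,
\begin{equation}\label{eq:swap}
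\KL(\bxi|M_k\,\|\,\gamma_{r_k})\le\frac{\ell/(1-\lambda)}{r_k/\lambda^2}\,\KL\big(\bphi|M_k\,\big\|\,\gamma_{\ell/(1-\lambda)}\big)\le cN\psi_j .
\end{equation}
The last step holds because $M_k$ is part of $M_{-j}$.

We have $\|\bt-\by_k\|\le3\Du^{1/2}$. So~\eqref{eq:cont}, \eqref{eq:klt} and~\eqref{eq:swap} give
\begin{equation}\label{eq:step3}
\frac1Nh(\bt)\ge\frac12\log(2\pi e\sigma_k^2)-c\psi_j-\frac{\rho_k}{r}-\mathcal{O}(\Du^{1/3}).
\end{equation}

\emph{Step 4: averaging.}
Insert~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step3} in~\eqref{eq:split}. Use $R_i=\frac12\log(\sigma_i^2/\ell)$ and multiply by $\ell$. The result is
\[
X_i\ge\ell\psi_k-c\,\ell\psi_j-\frac\ell r\rho_k .
\]
Averaging over all ordered pairs of distinct $j,k\in\mathcal{A}$ gives~\eqref{eq:mainX}.

\emph{Step 5: a completion of $M_i$.}
Let $s=\ell/(1-\lambda)$. We have $\KL(\bphi|M_i\,\|\,\gamma_s)\le N\psi_k$ for every $k\in\mathcal{A}$, so it is at most $N\psi$. By Lemma~\ref{lem:known}(a) there is $\bz'\sim\gamma_1$, independent of $M_i$, with $\|\sqrt s\,\bz'-\bphi\|^2\le2s\psi$.

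Choose $k\in\mathcal{A}$ with $\rho_k\le\bar\rho$. Draw $(\bz_k,\bD_k)$ from $M_k$ afresh, conditionally independently of everything else, including $(\bn,\bz')$. Put
\[
L'=s+L_k,\qquad \sqrt{L'}\,\bz_i=\sqrt s\,\bz'+\sqrt{L_k}\,\bz_k,\qquad \bD_i=(\sqrt s\,\bz'-\bphi)+\bD_k .
\]
Then $\bz_i\sim\gamma_1$ is independent of $M_i$. The two terms of $\bD_i$ are orthogonal and have mean zero given $M_i$, so $\|\bD_i\|^2\le2(s\psi+\bar\rho)$. Finally,
\[
\bg_i=\bu_i+\bphi+\sqrt{L_k}\,\bz_k-\bD_k=\bg_k+(\bs_i-\bu_k)+\frac{\bn}{1-\lambda}.
\]
The last two terms are independent of $\bg_k$, so $\bg_i$ is smooth. This proves~\eqref{eq:mainrho}.
\end{IEEEproof}

We can now finish the proof. Let $B_i=\sum_{j\in\mathcal{S}_i}X_j$. We claim that each $M_i$ has an $(L_i,\rho_i)$-completion with
\begin{equation}\label{eq:claim}
L_i\le\tfrac{17}{12}\,p_i,\qquad 0\le\rho_i\le\tfrac83\,B_i .
\end{equation}
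Assume this for the children of $i$. In particular $B_c\ge0$ for every child.

If $i$ is a data node, then $B_i\ge X_i$, and Lemma~\ref{lem:data} gives the claim.

If $i$ is transparent, apply Lemma~\ref{lem:transp} to a child $k$ with $p_k=p_i$. Then $\rho_i=\rho_k+X_i\le\frac83(B_k+X_i)\le\frac83B_i$.

If $i$ is a bottleneck, then $p_i=\ell_i=:\ell$. Let $\mathcal{A}$ consist of $17$ children with $p_k\le\ell/17$, so that $L_k\le\ell/12$. Apply Lemma~\ref{lem:main} with $L=\ell/12$ and $\lambda=1/4$. Then $r=\ell/6$ and $c=1/2$, and
\[
B_i\ge X_i+\sum_{k\in\mathcal{A}}B_k\ge\frac{\ell\psi}2-6\bar\rho+\frac38\cdot17\bar\rho=\frac38\Big(\frac43\ell\psi+\bar\rho\Big)\ge\frac38\rho' .
\]
Also $L'\le\frac43\ell+\frac1{12}\ell=\frac{17}{12}\ell$.

This proves~\eqref{eq:claim}. Summing $B_i\ge0$ over the children of the sink gives $\sum_iX_i\ge0$, and hence~\eqref{eq:full}.

For a single relay $i$ with $K$ leaves, Lemma~\ref{lem:data} gives $L_k=\ell_k$ and $\rho_k\le X_k$. If all $\ell_k\le\ell/10$, take $L=\ell/10$ and $\lambda=13/30$. Then $r=\ell/3$ and $c=169/170$, so $X_i\ge-3\bar\rho$ and the total excess is at least $(K-3)\bar\rho$. If all $\ell_k\le\ell/6$, take $L=\ell/6$ and $\lambda=1/3$. Then $r=\ell/6$ and $c=1$, and the total excess is at least $(K-6)\bar\rho$.\hfill$\square$

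\section{Proof of Theorem~\ref{thm:sum}}\label{app:sum}
Put $d=D/K$ and $\beta=1-d$.

\subsection{Achievability}
Take one lattice with second moment tending to $d\beta$ and with $G(\Lambda)\to1/(2\pi e)$. Leaf $k$ quantizes $\beta\bx_k$ with an independent dither and obtains $\br_k=\beta\bx_k+\bn_k$. In the limit,
\[
\|\br_k\|^2=\beta^2+d\beta=\beta,\qquad \|\bx_k-\br_k\|^2=d^2+d\beta=d .
\]
The relays add their inputs, so the distortion tends to $Kd=D$. The vector on link $i$ has second moment $m_i\beta$. By~\eqref{eq:ecdq} and the maximum entropy property of the Gaussian law, its rate is at most $\frac12\log(m_i/d)+o(1)$. Since the right side of~\eqref{eq:sum} is continuous in $D$, it is achievable.

\subsection{Converse}
Fix a code of distortion at most $D$. For a leaf $k$, let $\delta_k=\frac1N\KL(\be_k|M_k\,\|\,\gamma_d)$. From $NR_k\ge h(\bx_k)-h(\be_k|M_k)$ and~\eqref{eq:id},
\begin{equation}\label{eq:leaf}
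R_k\ge\frac12\log\frac1d+\frac{d-d_k}{2d}+\delta_k .
\end{equation}

Now fix a relay $i$ and write $m=m_i$. Below, $j$ and $k$ range over the leaves in $\mathcal{S}_i$, and $f$ ranges over the relays in $\mathcal{S}_i$. Let $\bar d_i$ be the average of the $d_k$, and let $A=\sum_fd_f$. Define
\[
a=1-\frac dm,\qquad \tau=m\beta a,\qquad \nu=d\beta a,\qquad s=\beta^2-(m-1)d .
\]
Since $m\ge2$ and $md\le D\le1/5$, we have $d\le1/10$ and
\begin{equation}\label{eq:const}
\frac1{\beta a}\le1+2d,\qquad \tau\ge1,\qquad s\ge\frac12 .
\end{equation}
Let $\pi_k$ be the set of relays on the path from $k$ to $i$, including $i$. Let $\bv_k$ be the sum of the vectors $\bu_c$ that enter this path from the side. Then
\begin{equation}\label{eq:vk}
\bv_k=\sum_{j\ne k}\bu_j-\sum_{f\notin\pi_k}\be_f=\bu_i+\sum_{f\in\pi_k}\be_f-\bu_k ,
\end{equation}
and $\bv_k$ is independent of $\bx_k$. Our test variable is $\bt_k=\bv_k+\beta\bx_k$. The factor $\beta<1$ is what makes the bound exact. We have $NR_i\ge I(\bt_k;M_i)\ge h(\bt_k)-h(\bt_k-a\bu_i)$. Using~\eqref{eq:id} twice, and $\tau/\nu=m/d$,
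\begin{equation}\label{eq:relay}
R_i\ge\frac12\log\frac md+\frac{\|\bt_k\|^2}{2\tau}-\frac{\|\bt_k-a\bu_i\|^2}{2\nu}-\frac1N\KL(\bt_k\|\gamma_\tau).
\end{equation}
We average this over $k$ and bound the last three terms.

\emph{The second moment.} The side inputs are independent. By Lemma~\ref{lem:orth}, $\|\bv_k\|^2\ge\sum_{j\ne k}(1-d_j)-A$. Since $\tau=\beta^2+(m-1)\beta$,
\begin{equation}\label{eq:t1}
\frac1m\sum_k\|\bt_k\|^2\ge\tau+(m-1)(d-\bar d_i)-A .
\end{equation}

\emph{The residual.} By~\eqref{eq:vk} and $\bx_k=\bu_k+\be_k$,
\[
\bt_k-a\bu_i=\frac dm\bu_i+\sum_{f\in\pi_k}\be_f+\beta\be_k-d\,\bu_k .
\]
By Lemma~\ref{lem:orth}, the only nonzero cross terms are those of $\bu_k$ with $\bu_i$ and with the $\be_f$. For each relay $f$, the sum of $\bu_k$ over the leaves below $f$ equals $\bu_f$ plus the errors of the relays in $\mathcal{S}_f$. Its normalized inner product with $\be_f$ is therefore $d_f$. For $f=i$, its normalized inner product with $\bu_i$ is $\|\bu_i\|^2=m(1-\bar d_i)-A$. Hence
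\begin{align}
\frac1m\sum_k\|\bt_k-a\bu_i\|^2
&=\beta^2\bar d_i+d^2(1-\bar d_i)-\frac{d^2}{m^2}\|\bu_i\|^2+\sum_f\frac{m_f}md_f-\frac{2d}mA\nonumber\\
&\le\nu-(d-\bar d_i)\Big(\beta^2-d^2\frac{m-1}m\Big)+\sum_f\frac{m_f}md_f .\label{eq:t2}
\end{align}
The last step drops the nonpositive term $(d^2/m^2-2d/m)A$ and uses $\nu=\beta^2d+d^2\beta(m-1)/m$.

\emph{The relative entropy.} By Lemma~\ref{lem:known}(a), independently at each leaf $j\ne k$, construct $\bz_j\sim\gamma_1$ independent of $M_j$ with $\|\sqrt d\,\bz_j-\be_j\|^2\le2d\delta_j$. The $\bz_j$ are then independent of each other and of $\bv_k$. With a further independent $\bz\sim\gamma_1$,
\[
\bv_k+\sqrt d\sum_{j\ne k}\bz_j+\sqrt s\,\bz\ \text{ has the law of }\bt_k,\qquad \sum_{j\ne k}\bx_j+\sqrt s\,\bz\ \text{ has law }\gamma_\tau .
\]
By~\eqref{eq:vk}, the difference of these two vectors is $\sum_{j\ne k}(\sqrt d\,\bz_j-\be_j)-\sum_{f\notin\pi_k}\be_f$. Its terms are orthogonal, because each $\sqrt d\,\bz_j-\be_j$ has mean zero given the leaf messages and the variables at the other leaves. Lemma~\ref{lem:known}(c) gives
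\begin{equation}\label{eq:t3}
\frac1N\KL(\bt_k\|\gamma_\tau)\le\frac{2d\sum_j\delta_j+A}{2s}.
\end{equation}

A direct calculation shows that
\[
\frac{m-1}{\tau}+\frac1\nu\Big(\beta^2-d^2\frac{m-1}m\Big)=\frac1d .
\]
Substituting~\eqref{eq:t1}--\eqref{eq:t3} in the average of~\eqref{eq:relay}, and using~\eqref{eq:const},
\begin{equation}\label{eq:relay2}
R_i\ge\frac12\log\frac{m_i}d+\frac{d-\bar d_i}{2d}-\frac1{2d}\sum_f\Big(\frac{m_f}{m_i}(1+2d)+3d\Big)d_f-2d\sum_j\delta_j .
\end{equation}

It remains to add~\eqref{eq:leaf} over all leaves and~\eqref{eq:relay2} over all relays. The logarithms sum to the right side of~\eqref{eq:sum}. We check that the other terms have a nonnegative total.

Each $\delta_k$ has total coefficient $1-2dH\ge0$.

Put $q=\sum_{j=0}^Hb^{-j}$. The terms $(d-d_k)/(2d)$ and $(d-\bar d_i)/(2d)$ add up to $\frac q{2d}\sum_k(d-d_k)$, where $k$ now ranges over all leaves. Since $Kd=D\ge\sum_kd_k+\sum_fd_f$ by Lemma~\ref{lem:orth}, this is at least $\frac q{2d}\sum_fd_f$.

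Finally, a given relay $f$ appears in~\eqref{eq:relay2} for at most $H$ relays $i$, and the ratios $m_f/m_i$ are $1,b^{-1},b^{-2},\dots$. Their sum is at most $q-1/K$, which is at most $H$. So the total negative coefficient of $d_f$, multiplied by $2d$, is at most
\[
q-\frac1K+5dH=q-\frac{1-5HD}{K}\le q .
\]
This completes the proof.\hfill$\square$

\end{document}
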